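\documentclass[aps]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Exact necessary and sufficient criteria for CP and CPT conservation in a $C=-1$ entangled neutral meson pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which joint decay rates of a $C=-1$ entangled pair of neutral pseudoscalar mesons can be explained without CPT violation. We obtain an explicit necessary and sufficient criterion, for any number of exclusive or inclusive channels, with unitarity imposed, and with CP violation and violation of the $\Delta{\cal F}=\Delta Q$ rule of arbitrary size. For one pair of semileptonic final states, it requires the late-time unequal-flavor asymmetry to be smaller in modulus than the equal-flavor asymmetry, unless both vanish. When the decay amplitudes conserve CPT, we find the exact set of values of the indirect CPT violating parameter allowed by the rates, and with it a sharp lower bound on the violation. We also give the corresponding criterion for CP, and a CPT inequality that does not rely on the Wigner-Weisskopf approximation.
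\end{abstract}

\maketitle

\section{Introduction}

The entangled neutral mesons produced in $\phi$ and $B$ factories provide sensitive tests of CP and CPT. The flavor ${\cal F}$ of such a meson is inferred from its weak decay. A search for CPT violation must therefore rule out less radical explanations, namely direct CP violation and violation of the $\Delta{\cal F}=\Delta Q$ rule.

Shi calculated the joint decay rates of the $C=-1$ pair exactly, including both effects~\cite{shi}, in continuation of Refs.~\cite{huang,shi2}. He proved that a nonzero equal-flavor asymmetry, unequal-flavor asymmetry or equal-CP rate implies CP violation, and drew further conclusions by assuming CPT. These implications go in one direction, they do not bound the size of a violation, and none of them by itself establishes CPT violation.

Xing, and Lavoura and Silva, showed that dilepton events do not separate indirect CPT violation from unrestricted $\Delta{\cal F}=-\Delta Q$ amplitudes~\cite{xing,ls}. The remedies proposed for pairs are single-lepton events~\cite{ls} and the $C=+1$ state~\cite{dgl,dg}. For the $C=-1$ state, CPT is also tested by the equality of the $K_S$ and $K_L$ charge asymmetries~\cite{kloe18}, and by comparing transitions between flavor and CP tags~\cite{bdv,bbn,kloe23}. In these tests, fake effects are controlled by expanding in small parameters. Recent work includes limits from $B_s^0$ decays~\cite{lhcb} and a geometric description of CPT violation~\cite{sangiri}. To our knowledge, the set of joint rates that CPT allows has not been determined.

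Here we determine this set, without treating any parameter as small. The main result is Theorem 1. If its conditions fail, CPT is violated whatever the other effects are. If they hold, a CPT conserving model reproduces the rates, so no other test based on the same rates and hypotheses can reveal a violation. Theorem 4 gives the exact range of the CPT violating parameter.

Sec.~\ref{review} recalls the formalism, and Sec.~\ref{models} constructs all the models that have given joint rates. Flavor channels are introduced in Sec.~\ref{flavor}, and the criteria based on them are derived in Sec.~\ref{violation}. CP eigenstates are treated in Sec.~\ref{cp}, and the results are collected in Sec.~\ref{summary}.

\section{A review of mixing and joint decays \label{review}}

We use the flavor basis $|M^0\rangle$, $|\bar M^0\rangle$, in which ${\cal F}$ is the Pauli matrix $\sigma_3$ and CP is $\sigma_1$. In the Wigner-Weisskopf approximation, a meson evolves with $U(t)=e^{-iHt}$. The eigenvalues $\lambda_{S,L}=m_{S,L}-i\Gamma_{S,L}/2$ of $H$ are regarded as known, and we write
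\begin{equation}
\Delta m\equiv m_L-m_S,\qquad \Delta\Gamma\equiv\Gamma_S-\Gamma_L,\qquad \bar\Gamma\equiv\frac{\Gamma_S+\Gamma_L}{2}.
\end{equation}
We assume $\Delta m\neq0$ and $\Gamma_S>\Gamma_L>0$. Indirect CPT violation is measured by
\begin{equation}
\theta\equiv\frac{H_{00}-H_{\bar0\bar0}}{\lambda_S-\lambda_L},
\end{equation}
which is $-\delta_M/\sqrt{4+\delta_M^2}$ in the notation of Ref.~\cite{shi}.

A channel $f$ is a set of final states, possibly a single one. Its decay matrix is
\begin{equation}
\Gamma^f\equiv\sum_{n\in f}a_n^\dagger a_n\geq0,\qquad
a_n\equiv\big(\langle n|{\cal H}|M^0\rangle,\ \langle n|{\cal H}|\bar M^0\rangle\big).
\end{equation}
Finitely many disjoint channels are observed, each together with its conjugate $\bar f$, which may coincide with $f$. Unitarity~\cite{bs} requires the matrix inequality
\begin{equation}
\sum_f\Gamma^f\leq i(H-H^\dagger), \label{unit0}
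\end{equation}
where the difference of the two sides is the decay matrix of the unobserved states. By a {\em model} we mean a choice of $H$ and of the $\Gamma^f\geq0$ obeying (\ref{unit0}).

A model conserves CP if $\sigma_1H\sigma_1=H$ and $\Gamma^{\bar f}=\sigma_1\Gamma^f\sigma_1$ for all $f$. It conserves CPT indirectly if $\theta=0$, and directly if
\begin{equation}
\Gamma^{\bar f}=\sigma_1(\Gamma^f)^T\sigma_1 \label{dcpt0}
\end{equation}
for every {\em closed} channel, that is, every channel that final-state interactions do not connect with states outside it~\cite{loy,bls}. CPT conservation means that both conditions hold. For single final states $l^\pm$, with $a_{l^+}=(R^+,S^+)$ and $a_{l^-}=(S^-,R^-)$, Eq.~(\ref{dcpt0}) is the condition $R^-=(R^+)^*$, $S^-=(S^+)^*$ of Ref.~\cite{shi}, up to the phase of $|l^-\rangle$. There all channels are treated as closed. We also admit channels with unknown rescattering, on which no CPT condition is imposed individually.

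For Hermitian $2\times2$ matrices, we use the standard Minkowski product
\begin{equation}
(X,Y)\equiv\frac12({\rm tr}X\,{\rm tr}Y-{\rm tr}XY)
=\frac12(X_SY_L+X_LY_S)-\Re(X_\times Y_\times^*),\qquad
X=\begin{pmatrix}X_S&X_\times\\X_\times^*&X_L\end{pmatrix}.
\end{equation}
It satisfies $(X,X)=\det X$, and therefore $(V^\dagger XV,V^\dagger YV)=|\det V|^2(X,Y)$. Its signature is $(+,-,-,-)$, so it is negative definite on the orthogonal complement of any positive definite matrix.

The pair starts in the state
\begin{equation}
|\Psi_-\rangle=\frac{1}{\sqrt2}\big(|M^0\rangle_a|\bar M^0\rangle_b-|\bar M^0\rangle_a|M^0\rangle_b\big),
\end{equation}
for which $\langle\Psi_-|X\otimes Y|\Psi_-\rangle=(X,Y)$. The rate for $a$ to decay into $f$ at $t_a$ and $b$ into $g$ at $t_b$ is thus
\begin{equation}
I(f,t_a;g,t_b)=\big(U^\dagger(t_a)\Gamma^fU(t_a),\ U^\dagger(t_b)\Gamma^gU(t_b)\big). \label{rate0}
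\end{equation}
We suppose that the given rates come from some model and do not all vanish. We call them {\em compatible} with a hypothesis if some model obeying the hypothesis reproduces them for all observed channels and all times.

\section{Models with given joint rates \label{models}}

Let the columns of $V$ be the eigenvectors $|M_S\rangle$ and $|M_L\rangle$ of $H$, scaled so that $|\det V|=1$. Thus $H=V\Lambda V^{-1}$ with $\Lambda\equiv{\rm diag}(\lambda_S,\lambda_L)$. Define
\begin{equation}
W^f\equiv V^\dagger\Gamma^fV,\qquad G\equiv V^\dagger V,\qquad \Phi\equiv V^\dagger\sigma_3V .
\end{equation}
With $\Delta t\equiv t_b-t_a$, Eq.~(\ref{rate0}) becomes
\begin{equation}
I(f,t_a;g,t_b)=e^{-\bar\Gamma(t_a+t_b)}\Big[\frac12W^f_SW^g_L\,e^{\Delta\Gamma\Delta t/2}+\frac12W^f_LW^g_S\,e^{-\Delta\Gamma\Delta t/2}-\Re\big(W^f_\times W^{g*}_\times e^{i\Delta m\Delta t}\big)\Big]. \label{rate}
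\end{equation}
The four functions of $\Delta t$ are linearly independent. Knowing the rates is therefore the same as knowing all the products $W^f_SW^g_L$ and $W^f_\times W^{g*}_\times$.

The $W^f_S$ cannot all vanish, since $W^f\geq0$ would then make all the rates zero. The same is true of the $W^f_L$. Hence the products fix the $W^f$ up to the transformation
\begin{equation}
W^f_S\to\rho W^f_S,\qquad W^f_L\to\rho^{-1}W^f_L,\qquad W^f_\times\to e^{i\varphi}W^f_\times, \label{gauge}
\end{equation}
with $\rho>0$ and $\varphi$ independent of $f$. This is only a rescaling of the columns of $V$. We choose one representative, and from now on the $W^f$ are measured quantities.

The matrices $G$ and $\Phi$ do not appear in (\ref{rate}). They obey
\begin{equation}
G>0,\qquad \det G=1,\qquad \det\Phi=-1,\qquad (G,\Phi)=0. \label{frame}
\end{equation}
Since $V^\dagger i(H-H^\dagger)V=i(G\Lambda-\Lambda^*G)$, the unitarity condition (\ref{unit0}) reads
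\begin{equation}
K(G)\equiv\begin{pmatrix}\Gamma_SG_S&(\bar\Gamma+i\Delta m)G_\times\\(\bar\Gamma-i\Delta m)G_\times^*&\Gamma_LG_L\end{pmatrix}-\Sigma\geq0,\qquad \Sigma\equiv\sum_fW^f. \label{unit}
\end{equation}

Conversely, let Hermitian matrices $G$ and $\Phi$ obey (\ref{frame}) and (\ref{unit}). The matrix $G^{-1/2}\Phi G^{-1/2}$ has determinant $-1$ and trace $2(G,\Phi)=0$, so it equals $R^\dagger\sigma_3R$ for some unitary $R$. Put $V=RG^{1/2}$, $H=V\Lambda V^{-1}$ and $\Gamma^f=(V^\dagger)^{-1}W^fV^{-1}$. This is a model with the given $W^f$, $G$ and $\Phi$. Therefore {\em the models reproducing the rates are exactly those obtained from the solutions of (\ref{frame}) and (\ref{unit}).}

We next express CPT in these variables. The map $X\to\sigma_1X^T\sigma_1$ reverses $\sigma_3$ and fixes $1$, $\sigma_1$ and $\sigma_2$. Hence direct CPT conservation means
\begin{equation}
W^{\bar f}=W^f+2(W^f,\Phi)\Phi\quad\mbox{for all closed }f. \label{dcpt}
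\end{equation}
Moreover, $H_{00}-H_{\bar0\bar0}={\rm tr}(\sigma_3H)={\rm tr}(G^{-1}\Phi\Lambda)$, and $G^{-1}\Phi$ is traceless. Its diagonal elements are thus $\theta$ and $-\theta$, which gives
\begin{equation}
\theta=G_L\Phi_S-G_\times\Phi_\times^*=G_\times^*\Phi_\times-G_S\Phi_L .
\end{equation}
Equivalently, for some real $\mu$,
\begin{equation}
G_L\Phi_S=\mu+\Re\theta,\qquad G_S\Phi_L=\mu-\Re\theta,\qquad \Phi_\times G_\times^*=\mu+i\Im\theta. \label{mu}
\end{equation}
It follows that $|\Phi_\times|^2|G_\times|^2-G_SG_L\Phi_S\Phi_L=|\theta|^2$. Inserting $|\Phi_\times|^2=1+\Phi_S\Phi_L$ and $G_SG_L=1+|G_\times|^2$, we obtain the identity
\begin{equation}
|G_\times|^2=\Phi_S\Phi_L+|\theta|^2. \label{key}
\end{equation}

Two consequences of (\ref{unit}) will be needed. First, the Cauchy-Schwarz inequality gives $\sqrt{(\Sigma_S+K_S)(\Sigma_L+K_L)}\geq\sqrt{\Sigma_S\Sigma_L}+\sqrt{K_SK_L}$, so $K\geq0$ implies
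\begin{equation}
\sqrt{\Sigma_S\Sigma_L}+\big|\Sigma_\times-(\bar\Gamma+i\Delta m)G_\times\big|\leq\sqrt{\Gamma_S\Gamma_L(1+|G_\times|^2)}. \label{cs}
\end{equation}
In particular, a diagonal $G$ can obey (\ref{unit}) only if
\begin{equation}
\sqrt{\Sigma_S\Sigma_L}+|\Sigma_\times|\leq\sqrt{\Gamma_S\Gamma_L}. \label{diag}
\end{equation}
If (\ref{diag}) holds, such a $G$ exists. Indeed, choose $\Gamma_SG_S/\Sigma_S=\Gamma_LG_L/\Sigma_L=\sqrt{\Gamma_S\Gamma_L/(\Sigma_S\Sigma_L)}$. Then $\det G=1$, $K_{S,L}\geq0$ and $\sqrt{K_SK_L}=\sqrt{\Gamma_S\Gamma_L}-\sqrt{\Sigma_S\Sigma_L}\geq|\Sigma_\times|$.

Second, one often measures only {\em relative rates}, that is, the rates up to one common factor. All the $W^f$ may then be scaled by a common positive number. If $\Sigma>0$, Eq.~(\ref{unit}) can be met by such a scaling if and only if the first matrix in it is positive definite, that is,
\begin{equation}
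|G_\times|^2<k_0\equiv\frac{\Gamma_S\Gamma_L}{(\Delta m)^2+(\Delta\Gamma)^2/4}. \label{lw}
\end{equation}
This is the strict form of the Lee-Wolfenstein bound on the overlap of the mass eigenstates~\cite{lw}. The value of $k_0$ is about $3.7\times10^{-3}$ for $K^0$, $1.7$ for $B_d^0$ and $1.4\times10^{-3}$ for $B_s^0$.

\section{Decays into flavor channels \label{flavor}}

Let $l^+$ be a closed channel and $l^-$ its conjugate, and write $W^\pm$ for $W^{l^\pm}$. Define the charge correlation
\begin{equation}
Q(t_a,t_b)\equiv I(l^+,t_a;l^-,t_b)+I(l^-,t_a;l^+,t_b)-I(l^+,t_a;l^+,t_b)-I(l^-,t_a;l^-,t_b).
\end{equation}
We call $l^\pm$ {\em flavor channels} if $Q(0,0)>0$, so that unlike pairs outnumber like pairs at equal times. Nothing else is assumed about them. Semileptonic channels, exclusive or inclusive, are the standard examples. In this section and the next, such a pair is among the observed channels.

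Since $Q(0,0)=-\det(W^+-W^-)$, the measured matrix
\begin{equation}
N\equiv\frac{W^+-W^-}{d},\qquad d\equiv\sqrt{Q(0,0)},
\end{equation}
has $\det N=-1$. We define
\begin{equation}
k\equiv N_SN_L=|N_\times|^2-1 .
\end{equation}
By (\ref{rate}), this number can be read off from the charge correlation alone,
\begin{equation}
Q(t_a,t_b)=d^2e^{-\bar\Gamma(t_a+t_b)}\Big[(1+k)\cos(\Delta m\Delta t)-k\cosh\frac{\Delta\Gamma\Delta t}{2}\Big]. \label{Q}
\end{equation}
A charge-symmetric mistag probability below $1/2$ changes $d$, but not $N$ or $k$.

At equal times, $I(f,t;g,t)=e^{-2\bar\Gamma t}I_0(f,g)$ with $I_0(f,g)=(W^f,W^g)$. Put $D^f\equiv W^f-W^{\bar f}$, $P^f\equiv W^f+W^{\bar f}$ and
\begin{equation}
Q_{fg}\equiv I_0(f,\bar g)+I_0(\bar f,g)-I_0(f,g)-I_0(\bar f,\bar g)=-(D^f,D^g).
\end{equation}

Suppose that CPT is conserved directly. The reflection (\ref{dcpt}) preserves the Minkowski product, and it makes $D^f$ a multiple of $\Phi$ for every closed $f$. Consequently $\Phi=\pm N$, and
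\begin{equation}
I_0(f,g)=I_0(\bar f,\bar g),\qquad Q_{ff}\,Q_{l^+l^+}=(Q_{fl^+})^2\qquad\mbox{for all closed }f,g. \label{equal}
\end{equation}
The two signs differ by the interchange of $M^0$ and $\bar M^0$. We take $\Phi=N$, which means that $M^0$ is the meson with the larger rate into $l^+$.

Conversely, suppose that (\ref{equal}) holds. Its first part, applied to $(f,g)$ and to $(f,\bar g)$, gives $(D^f,P^g)=0$. The matrix $P^{l^+}$ is positive definite, because $\det P^{l^+}=2\det W^++2\det W^-+d^2>0$. Hence the $D^f$ lie in a subspace on which the product is negative definite. The second part of (\ref{equal}) is then the case of equality in the Cauchy-Schwarz inequality, so $D^f=d_fN$ with $d_f$ real. It follows that $2(W^f,N)=(P^f+D^f,N)=-d_f$, which is (\ref{dcpt}) with $\Phi=N$.

Therefore {\em a model conserves CPT directly if and only if its rates obey (\ref{equal}) and $\Phi=N$.} If the only closed channels are two single final states $l^\pm$, then (\ref{equal}) holds automatically, as $I_0(l^\pm,l^\pm)=\det W^\pm=0$.

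\section{CP and CPT violations in joint decays involving flavor channels \label{violation}}

\subsection{Criterion for CPT conservation}

It remains to decide whether (\ref{frame}) and (\ref{unit}) have a solution with $\Phi=N$ and $\theta=0$. By (\ref{mu}), the conditions $(G,N)=0$ and $\theta=0$ together are equivalent to
\begin{equation}
G_LN_S=G_SN_L=N_\times G_\times^*. \label{zero}
\end{equation}
As $G_S$ and $G_L$ are positive, either $k>0$ or $N_S=N_L=0$.

If $k>0$, then (\ref{key}) gives $|G_\times|^2=k$ and $G_SG_L=1+k$, while (\ref{zero}) fixes $G_S/G_L$ and the phase of $G_\times$. The only candidate is $G=\hat G$, where
\begin{equation}
\hat G_S=\sqrt{\frac{(1+k)N_S}{N_L}},\qquad
\hat G_L=\sqrt{\frac{(1+k)N_L}{N_S}},\qquad
\hat G_\times={\rm sgn}(N_S)\sqrt{\frac{k}{1+k}}\,N_\times . \label{Ghat}
\end{equation}
This matrix is positive, has unit determinant and satisfies (\ref{zero}). It defines a model exactly when $K(\hat G)\geq0$.

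If $N_S=N_L=0$, then $|N_\times|=1$, and (\ref{zero}) says that $G$ is diagonal. A model exists exactly when (\ref{diag}) holds.

For relative rates we use (\ref{lw}) instead, which applies because $\Sigma\geq P^{l^+}>0$. This proves the main theorem.

{\bf Theorem 1} {\em The joint rates are compatible with CPT conservation if and only if the equal-time relations (\ref{equal}) hold and one of the following is true:

(1) $k>0$ and $K(\hat G)\geq0$, with $K$ and $\hat G$ given by (\ref{unit}) and (\ref{Ghat});

(2) $N_S=N_L=0$ and $\sqrt{\Sigma_S\Sigma_L}+|\Sigma_\times|\leq\sqrt{\Gamma_S\Gamma_L}$.

\noindent The relative rates are compatible with CPT conservation if and only if (\ref{equal}) holds and either $0<k<k_0$ or $N_S=N_L=0$.}

Every quantity in this theorem is obtained from the rates, and the conditions are invariant under (\ref{gauge}).

\subsection{Equal-flavor and unequal-flavor asymmetries}

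Consider the setting of Ref.~\cite{shi}, in which $l^\pm$ are single final states. The equal-flavor asymmetry $A(++,--)$ is the difference of $I(l^+,t_a;l^+,t_b)$ and $I(l^-,t_a;l^-,t_b)$ divided by their sum. The unequal-flavor asymmetry $A(+-,-+,\Delta t)$ is formed in the same way from $I(l^+,t_a;l^-,t_b)$ and $I(l^-,t_a;l^+,t_b)$.

Suppose that neither equal-flavor rate vanishes identically. Then we may write $W^+_S/W^-_S=e^{2u}$ and $W^+_L/W^-_L=e^{2v}$, and the charge asymmetries of $M_S$ and $M_L$ are $A_S=\tanh u$ and $A_L=\tanh v$. Using $|W^\pm_\times|^2=W^\pm_SW^\pm_L$ in (\ref{rate}), we find
\begin{equation}
A(++,--)=\tanh(u+v),\qquad A(+-,-+,\Delta t\to\infty)=\tanh(u-v).
\end{equation}
Now $k>0$ is equivalent to $uv>0$, and hence to $|u-v|<|u+v|$. Likewise, $N_S=N_L=0$ is equivalent to $u=v=0$. Theorem 1 thus takes the following form.

{\bf Theorem 2} {\em Let $l^\pm$ be single final states whose equal-flavor rates do not vanish identically. The four relative rates into $l^\pm$ are compatible with CPT conservation if and only if either
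\begin{equation}
|A(+-,-+,\infty)|<|A(++,--)|\quad\mbox{and}\quad k<k_0, \label{ineq}
\end{equation}
or both asymmetries in (\ref{ineq}) vanish. The $\Delta{\cal F}=\Delta Q$ rule may be violated by any amount.}

The ratio of the two asymmetries can be arbitrarily close to 1 in a CPT conserving model. To see this, take $W^\pm_S=e^{\pm u}$, $W^\pm_L=e^{\pm v}$ and $W^\pm_\times=\pm e^{\pm(u+v)/2}$, up to a common factor. Then $k=\sinh u\sinh v/\cosh^2[(u-v)/2]$, which lies in $(0,k_0)$ for any fixed $u>0$ as $v\to0^+$.

Theorem 4 of Ref.~\cite{shi} shows that, if CPT holds, a nonzero unequal-flavor asymmetry requires $\Delta{\cal F}=-\Delta Q$ amplitudes. Theorem 2 says exactly how large an asymmetry they can produce. That CPT gives $A_S$ and $A_L$ a common sign can already be seen, at first order in indirect CP violation, from the classical correction factors $(1-|x|^2)/|1\pm x|^2$, where $x=S^+/R^+$~\cite{kk}. Theorem 2 shows that this sign condition is exact, and that nothing else is required apart from $k<k_0$.

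We now turn to CP, for arbitrary channels. As $\sigma_1\otimes\sigma_1|\Psi_-\rangle=-|\Psi_-\rangle$, CP conservation implies
\begin{equation}
I(f,t_a;g,t_b)=I(\bar f,t_a;\bar g,t_b)\quad\mbox{for all }f,g,t_a,t_b. \label{cpsym}
\end{equation}
Conversely, (\ref{cpsym}) implies that the $W^{\bar f}$ arise from the $W^f$ by a transformation (\ref{gauge}). Summing over $f$ gives $\rho=1$. Since $W^+\neq W^-$, we have $W^+_\times\neq0$ and $e^{i\varphi}\neq1$. Conjugating twice then gives $e^{i\varphi}=-1$. Hence $W^{\bar f}=\sigma_3W^f\sigma_3$ and $\Sigma_\times=0$.

Apply (\ref{cs}) to any model that reproduces the rates. Its right-hand side is at most $\sqrt{\Gamma_S\Gamma_L}+\bar\Gamma|G_\times|$, so (\ref{diag}) follows. There is therefore a diagonal $G$ obeying (\ref{unit}). With this $G$, take $V=(\sigma_1+\sigma_3)G^{1/2}/\sqrt2$. Then $\sigma_1V=V\sigma_3$, and the resulting model conserves CP. We have obtained the following theorem.

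{\bf Theorem 3} {\em The joint rates are compatible with CP conservation if and only if (\ref{cpsym}) holds. In particular, the four rates into $l^\pm$ are compatible with CP conservation if and only if the equal-flavor and unequal-flavor asymmetries vanish at all times.}

\subsection{Size of the CPT violation}

Assume direct CPT conservation, so that $\Phi=N$, and consider relative rates. By (\ref{key}) and (\ref{lw}), the number $\nu\equiv k+|\theta|^2$ equals $|G_\times|^2$ and lies in $[0,k_0)$. By (\ref{mu}),
\begin{equation}
G_LN_S-G_SN_L=2\Re\theta,\qquad G_SG_L=1+\nu,\qquad G_S,G_L>0. \label{solve}
\end{equation}

Conversely, take any $\theta$ for which $0\leq\nu<k_0$ and (\ref{solve}) has a solution. Set $\mu=(G_LN_S+G_SN_L)/2$. Then $\mu^2=(\Re\theta)^2+k(1+\nu)$, and so
\begin{equation}
|\mu+i\Im\theta|^2=|\theta|^2+k+k\nu=\nu|N_\times|^2 .
\end{equation}
We can therefore choose $G_\times$ with $|G_\times|^2=\nu$ and $N_\times G_\times^*=\mu+i\Im\theta$. This $G$ obeys (\ref{frame}), (\ref{mu}) and (\ref{lw}), so the value $\theta$ is realized.

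Finally, we find the range of $G_LN_S-G_SN_L$ at fixed $G_SG_L=1+\nu$. It is the real line if $k>0$. It is the point $0$ if $N_S=N_L=0$, and an open half-line starting at $0$ if just one of them vanishes. If $k<0$, the quantity has the sign of $N_S$, and its modulus takes every value from $2\sqrt{-k(1+\nu)}$ upwards. This gives the complete answer.

{\bf Theorem 4} {\em Let (\ref{equal}) hold. A value $\theta$ occurs in a model that conserves CPT directly and reproduces the relative rates if and only if
\begin{equation}
-k\leq|\theta|^2<k_0-k \label{disc}
\end{equation}
and, when $k\leq0$, also
\begin{equation}
\begin{array}{ll}
\Re\theta=0&\mbox{if }N_S=N_L=0,\\[2pt]
(N_S-N_L)\Re\theta>0&\mbox{if }k=0\mbox{ and }N_S\neq N_L,\\[2pt]
{\rm sgn}(N_S)\Re\theta\geq\sqrt{-k(1+k+|\theta|^2)}\quad&\mbox{if }k<0.
\end{array}
\end{equation}
In particular, $k<0$ implies
\begin{equation}
|\Re\theta|\geq\sqrt{-k}, \label{lower}
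\end{equation}
and this bound is attained.}

For $k>0$ the allowed set is a disc, which is empty if $k\geq k_0$. For $-1<k<0$ it is the part of a disc on or inside one branch of the hyperbola $(\Re\theta)^2/|k|-(\Im\theta)^2/(1+k)=1$. If the absolute rates are known, one keeps those $\theta$ for which one of the matrices $G$ constructed above obeys (\ref{unit}).

Some hypothesis on the decay amplitudes is indispensable for a lower bound on $|\theta|$. Given any model, keep $G$ and replace $\Phi$ by
\begin{equation}
\Phi_S=|G_\times|\sqrt{G_S/G_L},\qquad \Phi_L=|G_\times|\sqrt{G_L/G_S},\qquad \Phi_\times=\sqrt{G_SG_L}\,e^{i\arg G_\times},
\end{equation}
with any phase if $G_\times=0$. This obeys (\ref{frame}) and gives $\theta=0$. It extends the dilepton ambiguity of Refs.~\cite{xing,ls} to all orders and all channels.

The direct and indirect violations together can still be bounded. In an arbitrary model, write
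\begin{equation}
\Gamma^{l^+}-\Gamma^{l^-}=d\,(n_0+{\bf n}\cdot\boldsymbol{\sigma}),\qquad |{\bf n}|^2-n_0^2=1 .
\end{equation}
Direct CPT conservation requires $n_0=n_1=n_2=0$. Let ${\bf e}_S$ and ${\bf e}_L$ be the unit Bloch vectors of the mass eigenstates, so that $N_j=G_j(n_0+{\bf n}\cdot{\bf e}_j)$ and $\Phi_j=G_j({\bf e}_j)_3$ for $j=S,L$. Because $(1+{\bf e}_S\cdot{\bf e}_L)/2=|G_\times|^2/(G_SG_L)$, the vector ${\bf e}\equiv\sqrt{G_SG_L}\,({\bf e}_S-{\bf e}_L)/2$ has unit length. The inequality $-\alpha\beta\leq(\alpha-\beta)^2/4$ gives $-k\leq({\bf n}\cdot{\bf e})^2$. Also, (\ref{mu}) gives $\Re\theta=\sqrt{G_SG_L}\,e_3$, so $|e_3|\leq|\Re\theta|$. These two observations yield the next theorem.

{\bf Theorem 5} {\em If the decay amplitudes are unrestricted, the joint rates are always compatible with $\theta=0$. However, if $k<0$, every model reproducing them satisfies}
\begin{equation}
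|n_3|\,|\Re\theta|+\sqrt{n_1^2+n_2^2}\geq\sqrt{-k}.
\end{equation}

The bounds (\ref{disc}) and (\ref{lower}) follow from identities obeyed by each model, and (\ref{Q}) determines $k$ even when $\Delta\Gamma=0$. These bounds, and the CPT requirement $0\leq k<k_0$, thus apply to $B_d^0$ mesons without resolving their width difference.

\subsection{Single decays}

Following Ref.~\cite{ls}, one may also record the decay of one meson regardless of its partner. The rate is $J(f,t)={\rm tr}[U^\dagger(t)\Gamma^fU(t)]/2$, which depends only on $W^f$ and $G$. For $\Delta J(t)\equiv J(l^+,t)-J(l^-,t)$, we have in any model
\begin{equation}
\Delta J(t)=d\,\Big[\frac12G_LN_Se^{-\Gamma_St}+\frac12G_SN_Le^{-\Gamma_Lt}-e^{-\bar\Gamma t}\Re\big(N_\times G_\times^*e^{-i\Delta mt}\big)\Big]. \label{J0}
\end{equation}
If CPT is conserved directly, (\ref{mu}) turns this into
\begin{equation}
\Delta J(t)=d\,e^{-\bar\Gamma t}\Big[\mu\Big(\cosh\frac{\Delta\Gamma t}{2}-\cos\Delta mt\Big)-\Re\theta\,\sinh\frac{\Delta\Gamma t}{2}-\Im\theta\,\sin\Delta mt\Big], \label{J}
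\end{equation}
whose first-order form is contained in Ref.~\cite{ls}. Conversely, if (\ref{J0}) is a multiple of $e^{-\bar\Gamma t}[\cosh(\Delta\Gamma t/2)-\cos\Delta mt]$, then the $G$ of the model obeys (\ref{zero}). Replacing $\Phi$ by $N$ then gives a model with $\theta=0$ and with the same joint and single rates. Hence the following holds.

{\bf Theorem 6} {\em The joint and single rates together are compatible with CPT conservation if and only if (\ref{equal}) holds and $\Delta J(t)$ is a multiple of $e^{-\bar\Gamma t}[\cosh(\Delta\Gamma t/2)-\cos\Delta mt]$. If CPT is conserved directly, they determine $\theta$ exactly through (\ref{J}).}

\subsection{Without the Wigner-Weisskopf approximation}

As in Refs.~\cite{dg0,dg}, we now keep (\ref{rate0}) but let $U(t)$ be an arbitrary matrix with $U(0)=1$. CPT then requires $U_{00}(t)=U_{\bar0\bar0}(t)$. Direct CPT conservation gives $\Gamma^{l^+}-\Gamma^{l^-}=d\,\sigma_3$, so that
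\begin{equation}
Q(0,t)=\frac{d^2}{2}\big(|U_{00}|^2+|U_{\bar0\bar0}|^2-|U_{0\bar0}|^2-|U_{\bar00}|^2\big),\qquad Q(t,t)=d^2|\det U|^2 .
\end{equation}
Using $|\det U|\geq|U_{00}U_{\bar0\bar0}|-|U_{0\bar0}U_{\bar00}|$, we find
\begin{equation}
Q(0,t)-d^2|\det U|\leq\frac{d^2}{2}\Big[\big(|U_{00}|-|U_{\bar0\bar0}|\big)^2-\big(|U_{0\bar0}|-|U_{\bar00}|\big)^2\Big].
\end{equation}
CPT makes the first square vanish, which proves the following inequality.

{\bf Theorem 7} {\em For any evolution matrix $U(t)$ in (\ref{rate0}), CPT conservation implies}
\begin{equation}
Q(0,t)\leq\sqrt{Q(0,0)\,Q(t,t)} .
\end{equation}

A correlation of the form (\ref{Q}) with $k<0$ breaks this inequality at $t=2\pi/|\Delta m|$. It therefore cannot be reconciled with CPT by a nonexponential decay law.

\section{CPT violation in decays into CP eigenstates \label{cp}}

Consider a closed channel $h$ with $\bar h=h$, such as a CP eigenstate or a sum of CP eigenstates. If flavor channels are also observed, $h$ is already covered by Theorem 1, and it can be used to remove detection efficiencies. Define
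\begin{equation}
r_S\equiv\frac{W^+_S}{W^-_S},\qquad r_L\equiv\frac{W^+_L}{W^-_L},\qquad r_h\equiv\frac{I_0(l^+,h)}{I_0(l^-,h)},
\end{equation}
assuming nonzero denominators. By Theorem 1, CPT conservation gives $r_h=1$, and hence
\begin{equation}
(r_S-r_h)(r_L-r_h)>0\quad\mbox{or}\quad r_S=r_L=r_h. \label{eff}
\end{equation}
Constant efficiencies for the channels multiply all three ratios by the same number. Thus (\ref{eff}) holds for the uncorrected rates as well.

It remains to treat the case in which no flavor channels are observed, so that $Q_{ff}\leq0$ for all closed $f$. Under (\ref{dcpt}), $D^f=d_f\Phi$ and $Q_{ff}=d_f^2$. Hence CPT is violated directly unless $W^f=W^{\bar f}$ for all closed $f$. Assume these equalities, which are automatic for CP eigenstates. Then (\ref{dcpt}) says that $\Phi$ is orthogonal to the real span ${\cal W}$ of the closed $W^f$.

The proof of Theorem 1 now shows that the rates are compatible with CPT conservation if and only if its condition (1) or (2) holds for some $N$ orthogonal to ${\cal W}$ with $\det N=-1$. There are three cases.

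If $\dim{\cal W}=4$, there is no such $N$.

If $\dim{\cal W}=3$, the sum of the closed $W^f$ is positive definite, since they are nonnegative and not all proportional. The orthogonal complement of ${\cal W}$ is then a line on which the product is negative definite. Thus $N$ exists and is unique up to its sign, which does not affect conditions (1) and (2).

If $\dim{\cal W}\leq2$, then ${\cal W}$ lies in a plane containing a positive definite matrix. The product is negative definite on the orthogonal plane. On that plane, consider the linear map $X\to(X_S,X_L)$. If it has a kernel, we obtain an $N$ with $N_S=N_L=0$. Otherwise it is invertible, and normalizing the preimage of $(1,\varepsilon)$ gives an $N$ with $0<k<k_0$ for small $\varepsilon>0$. In both situations a $G$ obeying (\ref{zero}) and (\ref{lw}) exists, and (\ref{unit}) holds after the $W^f$ are scaled down. We arrive at the last theorem.

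{\bf Theorem 8} {\em Suppose that $W^f=W^{\bar f}$ for all closed channels. If $\dim{\cal W}=4$, CPT is violated directly. If $\dim{\cal W}=3$, the rates are compatible with CPT conservation if and only if the unit normal $N$ of ${\cal W}$ satisfies condition (1) or (2) of Theorem 1. If $\dim{\cal W}\leq2$, the relative rates are always compatible with CPT conservation.}

In particular, the equal-CP and unequal-CP asymmetries of Ref.~\cite{shi}, which involve two CP eigenstates, can never establish CPT violation on their own.

\section{Summary \label{summary}}

We have constructed all the models that reproduce given joint decay rates of a $C=-1$ meson pair, and deduced necessary and sufficient criteria for CP and CPT conservation. No symmetry-violating parameter has been taken to be small. We have assumed the initial state $|\Psi_-\rangle$ and, except in Theorem 7, the Wigner-Weisskopf approximation.

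When flavor channels are observed, CPT requires exactly three things: the equal-time relations (\ref{equal}), charge asymmetries of $M_S$ and $M_L$ that have a common sign or both vanish, and one explicit unitarity condition. For two semileptonic final states, the sign condition bounds the late-time unequal-flavor asymmetry by the equal-flavor asymmetry. With CP eigenstates alone, a test based on relative rates needs at least three channels.

The size of the violation is governed by the coefficient $k$ of the nonoscillating term in the charge correlation. If the decay amplitudes conserve CPT, then $-k\leq|\theta|^2<k_0-k$, and a negative $k$ gives the sharp bound $|\Re\theta|\geq\sqrt{-k}$.

We do not claim any evidence of CPT violation. For kaons, $A_L$ is about $3.3\times10^{-3}$, while KLOE-2 reports $A_S=(-3.8\pm5.0\pm2.6)\times10^{-3}$~\cite{kloe18}, which does not resolve the sign of $k$. If the $\Delta{\cal F}=-\Delta Q$ amplitudes are taken to be small, the usual comparison of $A_S$ with $A_L$ is the more sensitive test. The criteria given here state what the rates establish without that assumption.

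\begin{thebibliography}{99}
\bibitem{shi} Y. Shi, Eur. Phys. J. C {\bf 73}, 2506 (2013).
\bibitem{huang} Z. Huang and Y. Shi, Eur. Phys. J. C {\bf 72}, 1900 (2012).
\bibitem{shi2} Y. Shi, Eur. Phys. J. C {\bf 72}, 1907 (2012).
\bibitem{xing} Z.-Z. Xing, Phys. Lett. B {\bf 450}, 202 (1999).
\bibitem{ls} L. Lavoura and J. P. Silva, Phys. Rev. D {\bf 60}, 056003 (1999).
\bibitem{dgl} G. V. Dass, W. Grimus and L. Lavoura, JHEP {\bf 02}, 044 (2001).
\bibitem{dg} G. V. Dass and W. Grimus, arXiv:hep-ph/0203043.
\bibitem{kloe18} A. Anastasi et al. (KLOE-2 Collaboration), JHEP {\bf 09}, 021 (2018).
\bibitem{bdv} J. Bernab\'eu, A. Di Domenico and P. Villanueva-P\'erez, JHEP {\bf 10}, 139 (2015).
\bibitem{bbn} J. Bernab\'eu, F. J. Botella and M. Nebot, JHEP {\bf 06}, 100 (2016).
\bibitem{kloe23} D. Babusci et al. (KLOE-2 Collaboration), Phys. Lett. B {\bf 845}, 138164 (2023).
\bibitem{lhcb} R. Aaij et al. (LHCb Collaboration), arXiv:2609.02475.
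\bibitem{sangiri} S. Sangiri, arXiv:2606.30770.
\bibitem{bs} J. S. Bell and J. Steinberger, in {\em Proceedings of the Oxford International Conference on Elementary Particles, 1965} (Rutherford Laboratory, Chilton, 1966).
\bibitem{loy} T. D. Lee, R. Oehme and C. N. Yang, Phys. Rev. {\bf 106}, 340 (1957).
\bibitem{bls} G. C. Branco, L. Lavoura and J. P. Silva, {\em CP Violation} (Oxford University Press, Oxford, 1999).
\bibitem{lw} T. D. Lee and L. Wolfenstein, Phys. Rev. {\bf 138}, B1490 (1965).
\bibitem{kk} See, e.g., K. Kleinknecht, Annu. Rev. Nucl. Sci. {\bf 26}, 1 (1976).
\bibitem{dg0} G. V. Dass and W. Grimus, Phys. Lett. B {\bf 521}, 267 (2001).
\end{thebibliography}

\end{document}
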